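\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{fact}[thm]{Fact}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\e}{\mathrm e}
\newcommand{\rmax}{\operatorname{Max}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Supp}{\operatorname{Supp}}

\begin{document}

\title[Lelong numbers of direct images]{The Lelong numbers of direct images and\\ the degrees of finite maps}
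\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification:} 32U25, 32U40, 13H15, 13D40.}
\maketitle

\section{Introduction}

This paper determines how much a finite holomorphic map of given degree can increase the Lelong number of a positive closed current.

We need some notation to describe the problem. Let $\cO=\C\{z_1,\ldots,z_n\}$, with maximal ideal $\m$, and let
$$f=(f_1,\ldots,f_n):(\C^n,0)\to(\C^n,0)$$
be a finite holomorphic map germ. Thus $I=(f_1,\ldots,f_n)$ is a parameter ideal of $\cO$, and $\delta=\dim_\C\cO/I$ is the degree of $f$. Let $T$ be a germ at $0$ of a positive closed current of bidimension $(p,p)$, where $1\le p\le n$.

\begin{defn}
The \emph{Lelong number} $\nu(T)$ is the mass at $0$ of the measure $T\wedge(dd^c\log|z|)^p$, where $d^c$ is normalized so that $\nu([\C^n])=1$.
\end{defn}

If $T=[Z]$ is the current of integration on an irreducible analytic germ, then $\nu(T)$ is the multiplicity of $Z$. In this case $\nu(f_*T)$ is the Samuel multiplicity of $I\cO_Z$, that is, the multiplicity of $f(Z)$ times the degree of $Z\to f(Z)$.

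The problem of estimating $\nu(f_*T)$ by $\nu(T)$ and numerical characteristics of $f$ goes back to Demailly \cite{D1}. See \cite[Section 5.3]{R} for the problem and a survey, and \cite[III.9]{D2} for an exposition. Suppose that $f_i\in\m^{q_i}$ with $q_1\ge\cdots\ge q_n\ge1$. Demailly's estimates imply
$$q_{n-p+1}\cdots q_n\,\nu(T)\ \le\ \nu(f_*T)\ \le\ \mathcal L(f)^p\,\nu(T),$$
where $\mathcal L(f)$ is the {\L}ojasiewicz exponent of $f$. His upper estimate has finer forms, which are also built from {\L}ojasiewicz exponents. Since $\mathcal L(f)\le\delta$, the displayed estimate gives $\nu(f_*T)\le\delta^p\nu(T)$. For $p=1$ the optimal bound in terms of the degree and the orders follows from P{\l}oski's inequality \cite{P}
$$\mathcal L(f)\le\delta-q_1\cdots q_n+q_1 .$$
To our knowledge, the optimal bound has not been determined for $1<p<n$, even in terms of the degree alone.

Our first result gives it in every bidimension. It is linear in the degree.

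\begin{thm}\label{thmA}
Suppose that $f_i\in\m^{q_i}$ with $q_1\ge\cdots\ge q_n\ge1$. Then
$$\nu(f_*T)\le(\delta-q_1\cdots q_n+q_1\cdots q_p)\,\nu(T)$$
for every positive closed current $T$ of bidimension $(p,p)$. In particular,
$$\nu(f_*T)\le\delta\,\nu(T).$$
\end{thm}

For all $n\ge2$, all $p$, all orders $q_i$, and every possible degree $\delta$, there are $f$ and $T$ for which the first inequality is an equality (Example \ref{sharp}). We do not claim that the bound is attained for each individual map; for a particular $f$, Demailly's constant may be smaller. Applied to curves, Theorem \ref{thmA} recovers P{\l}oski's inequality.

One may next ask for which maps the factor $\delta$ itself occurs. The answer depends only on the differential of $f$.

\begin{thm}\label{thmB}
Let $c=n-\rank df(0)$. The following conditions are equivalent.
\begin{itemize}
\item[(1)] $\nu(f_*T)=\delta\,\nu(T)>0$ for some positive closed current $T$ of bidimension $(p,p)$.
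\item[(2)] $\nu(f_*[Z])=\delta$ for some smooth germ $Z$ of dimension $p$.
\item[(3)] $c\le p$.
\end{itemize}
If they fail, then $\nu(f_*T)\le(\delta-2^c+2^p)\,\nu(T)$ for every $T$.
\end{thm}

For analytic germs, the inequality $\nu(f_*T)\le\delta\nu(T)$ compares the leading coefficients of two Hilbert--Samuel functions. Our last result shows that the functions themselves satisfy it, at every value and in any characteristic. We write $\ell_A$ for length and $\e(I)$ for Samuel multiplicity.

\begin{thm}\label{thmC}
Let $(A,\m)$ be a regular local ring containing a field, $I$ an $\m$-primary ideal, and $M$ a finitely generated $A$-module. Then
$$\ell_A(M/I^{k+1}M)\le\e(I)\,\ell_A(M/\m^{k+1}M)\qquad\text{for all }k\ge0.$$
\end{thm}

Both estimates come from adjoining new variables $w$ and studying the parameters $f_i(z+w)$. Cutting by these parameters produces the factor $\delta$, and cutting by $w$ returns us to the ideal $I$. This is a form of Serre's reduction to the diagonal \cite{S}.

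The paper is arranged as follows. Section 2 collects the properties of mixed multiplicities of currents that we use. Theorem \ref{thmA} is proved in Section 3, which ends with the examples of equality. Theorems \ref{thmB} and \ref{thmC} are proved in Section 4.

From now on, functions, currents and holomorphic maps are germs at the origin, and $O(1)$ denotes a quantity bounded near the origin. An ideal of a ring of germs is called \emph{primary} if it is primary to the maximal ideal. For a group of variables $\xi$, we write $(\xi)$ for the ideal that they generate.

\section{Preliminaries}

This section recalls mixed multiplicities with respect to a current and computes them on products. Our reference for the standard facts is \cite[Chapter III]{D2}.

We fix a regularized maximum $\rmax(a,b)$ (\cite[I.5.E]{D2}). It is smooth, convex, and nondecreasing in each variable, it satisfies $\rmax(a+c,b+c)=\rmax(a,b)+c$, and it equals $\max(a,b)$ when $|a-b|\ge1$. We allow one of the arguments to be $-\infty$.

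\begin{defn}
A \emph{weight} is a plurisubharmonic germ which is smooth outside $0$ and tends to $-\infty$ at $0$. Let $\Theta$ be a positive closed current of bidimension $(m,m)$. For weights $u_1,\ldots,u_m$, we denote by $[u_1,\ldots,u_m]_\Theta$ the mass at $0$ of the positive measure
$$\Theta\wedge dd^cu_1\wedge\cdots\wedge dd^cu_m,$$
which is defined in \cite[III.4]{D2}.
\end{defn}

A \emph{cut-off} is a smooth function $0\le\chi\le1$ with small compact support which equals $1$ near $0$. A \emph{smoothing} of a weight $u$ relative to $\chi$ is a smooth plurisubharmonic function which agrees with $u$ outside a compact subset of the interior of $\{\chi=1\}$. For example, $\rmax(u,-s)$ is a smoothing when $s\gg0$.

\begin{fact}\label{fact}
Let $\Theta$ and $u_1,\ldots,u_m$ be as above.
\begin{itemize}
\item[(1)] $[u_1,\ldots,u_m]_\Theta$ is symmetric, and it is additive in each argument.
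\item[(2)] The integral $\int\chi\,\Theta\wedge dd^cu_1\wedge\cdots\wedge dd^cu_m$ is unchanged if the $u_i$ are replaced by smoothings. It tends to $[u_1,\ldots,u_m]_\Theta$ as $\Supp\chi$ shrinks to $0$.
\item[(3)] Let $v$ be a weight. If $u_1\le v+O(1)$ on the support, in a punctured neighborhood of $0$, of the form $dd^cu_2\wedge\cdots\wedge dd^cu_m$, then
$$[u_1,u_2,\ldots,u_m]_\Theta\ge[v,u_2,\ldots,u_m]_\Theta.$$
\item[(4)] If $G$ is a finite map germ, then
$$[u_1,\ldots,u_m]_{G_*\Theta}=[u_1\circ G,\ldots,u_m\circ G]_\Theta.$$
\end{itemize}
\end{fact}

Assertion (2) follows by integration by parts, and (4) follows from (2). Assertion (3) is Demailly's first comparison theorem \cite[III.7.1]{D2}, applied to the current $\Theta\wedge dd^cu_2\wedge\cdots\wedge dd^cu_m$ of bidimension $(1,1)$.

To a primary ideal $\fa=(a_1,\ldots,a_r)$ we attach the weight $u_\fa=\frac12\log\sum|a_j|^2$. Up to $O(1)$ it does not depend on the generators, and $u_{\fa\fb}=u_\fa+u_\fb+O(1)$.

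\begin{defn}
For primary ideals $\fa_1,\ldots,\fa_m$ we set
$$\e(\fa_1,\ldots,\fa_m;\Theta)=[u_{\fa_1},\ldots,u_{\fa_m}]_\Theta.$$
The symbol $\fa^{[r]}$ means that $\fa$ is repeated $r$ times.
\end{defn}

By Fact \ref{fact}, this number is well defined and is additive with respect to products of ideals in each argument. It does not decrease when an ideal is replaced by a smaller primary ideal; we call this property \emph{monotonicity}. In the notation of Section 1,
$$\nu(T)=\e(\m^{[p]};T)\qquad\text{and}\qquad\nu(f_*T)=\e(I^{[p]};T).$$

For a current $S$ on $\C^a$, let $S\times\C^b$ denote its pull-back under the projection $\C^a\times\C^b\to\C^a$. We use the coordinates $(\xi,t)$ on this product.

\begin{lem}\label{product}
Let $S$ be a positive closed current of bidimension $(m,m)$ on $\C^a$, with $m\ge1$. Let $N\ge1$, and let $\fa_1,\ldots,\fa_m$ be primary ideals of $\C\{\xi\}$ containing $(\xi)^N$. Set $\fc=(\xi)^N+(t)$. Then
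$$\e\bigl(\fa_1+(t),\ldots,\fa_m+(t),\fc^{[b]};S\times\C^b\bigr)=\e(\fa_1,\ldots,\fa_m;S).$$
\end{lem}

\begin{proof}
Let $u_i$ be $u_{\fa_i}$ plus a constant so large that $u_i\ge N\log|\xi|+3$. We compute the left side with the weights
$$U_i=\rmax(u_i,\log|t|)\qquad\text{and}\qquad V=\rmax(N\log|\xi|,\log|t|).$$
Take a cut-off $\chi=\chi_1(\xi)\chi_2(t)$ with $\Supp\chi_1$ so small that $\chi_2(t)=1$ whenever $\xi\in\Supp\chi_1$ and $\log|t|\le N\log|\xi|+2$. For $s\gg0$ set
$$\tilde u_i=\rmax(u_i,-s)\qquad\text{and}\qquad g=\rmax(N\log|\xi|,-s-3).$$
Then $\tilde u_i\ge g+3$, and
$$\tilde U_i=\rmax(\tilde u_i,\log|t|),\qquad\tilde V=\rmax(g,\log|t|)$$
are smoothings of $U_i$ and $V$.

Since $(dd^c\log|t|)^b=0$ for $t\ne0$, the form $(dd^c\tilde V)^b$ is supported in $\{\log|t|\le g+1\}$. In a neighborhood of this set, $\tilde U_i=\tilde u_i(\xi)$. Let $\mu$ be the measure $S\wedge\bigwedge_i dd^c\tilde u_i$ on $\C^a$. We get
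$$\int\chi\,(S\times\C^b)\wedge\bigwedge_i dd^c\tilde U_i\wedge(dd^c\tilde V)^b
=\int\chi_1(\xi)\Bigl(\int_{\C^b}\chi_2\,(dd^c_t\tilde V)^b\Bigr)d\mu(\xi).$$
For $\xi\in\Supp\chi_1$, the function $\tilde V(\xi,\cdot)$ equals $\log|t|$ outside a ball on which $\chi_2=1$. Hence the inner integral is $1$. The assertion follows from Fact \ref{fact} (2) on shrinking the cut-offs.
\end{proof}

When $b=1$, this gives the following estimate.

\begin{cor}\label{restrict}
Let $S$ be as in Lemma \ref{product} and let $t$ be a single variable. Let $\fa_1,\ldots,\fa_m,\fb$ be primary ideals of $\C\{\xi,t\}$ with $t\in\fb$, and let $\fa_i'$ be the image of $\fa_i$ in $\C\{\xi\}=\C\{\xi,t\}/(t)$. Then
$$\e(\fa_1,\ldots,\fa_m,\fb;S\times\C)\le\e(\fa_1',\ldots,\fa_m';S).$$
\end{cor}

\begin{proof}
Choose $N\ge2$ such that $(\xi)^{N}\subseteq\fb$ and $(\xi)^{N-1}\subseteq\fa_i'$ for all $i$. By monotonicity we may assume that $\fb=(\xi)^N+(t)$, and we use the weight $V=\rmax(N\log|\xi|,\log|t|)$ for this ideal. On the support of $dd^cV$ we have $|t|=O(|\xi|^N)$, so that
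$$u_{\fa_i}=u_{\fa_i'}+O(1)=u_{\fa_i'+(t)}+O(1)$$
there. By Fact \ref{fact} (3) we may replace each $\fa_i$ by $\fa_i'+(t)$, and then Lemma \ref{product} applies.
\end{proof}

\section{Bounds for the Lelong numbers of direct images}

In this section we prove the main estimate, which we restate in the following form.

\begin{thm}\label{main}
Suppose that $f_i\in\m^{q_i}$ with $q_1\ge\cdots\ge q_n\ge1$. Let $T$ be a positive closed current of bidimension $(p,p)$. Then
$$\nu(f_*T)+(q_1\cdots q_n-q_1\cdots q_p)\,\nu(T)\le\delta\,\nu(T).$$
\end{thm}

The proof has two steps, in which one mixed multiplicity is estimated from above and from below. We work on $\C^n\times\C^n$, with coordinates $(z,w)$ and maximal ideal $\n=(z,w)$, and we set
$$\Theta=T\times\C^n.$$
This current has bidimension $(n+p,n+p)$. The upper estimate comes first.

\begin{prop}\label{upper}
Let $\fa_1,\ldots,\fa_n,\fc$ be primary ideals of $\C\{z,w\}$ such that $f_i(z+w)\in\fa_i$ for all $i$ and $(w)\subseteq\fc$. Then
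$$\e(\fa_1,\ldots,\fa_n,\fc^{[p]};\Theta)\le\delta\,\nu(T).$$
\end{prop}

\begin{proof}
We use the coordinates $(z,y)$, where $y=z+w$. The projection to $z$ is unchanged, so $\Theta=T\times\C^n$ in these coordinates too. Let $\fd$ be the primary ideal generated by the $z_i$ and the $f_i(y)$. Choose $L$ with $\m^L\subseteq I$, and choose $N>L$ such that $\fd^N\subseteq\fa_i$ for all $i$. By monotonicity we may assume that
$$\fa_i=(f_i(y))+\fd^N.$$
For this ideal we use the weight $V_i=\rmax(\log|f_i(y)|,Nu_\fd)$.

The function $V_i$ is pluriharmonic where $\log|f_i(y)|>Nu_\fd+1$. Hence, on the support of $dd^cV_1\wedge\cdots\wedge dd^cV_n$, we have
$$|f(y)|=O\bigl((|z|+|f(y)|)^N\bigr).$$
As $N\ge2$, this gives $|f(y)|=O(|z|^N)$. Since $|y|^L=O(|f(y)|)$, it follows that $|y|=o(|z|)$ on this support. Therefore $|w|=|y-z|$ is comparable with $|z|$ there, and
$$u_\fc=\log|z|+O(1)=u_\fd+O(1).$$
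By Fact \ref{fact} (3), we may replace the $p$ copies of $\fc$ by $\fd$, one at a time.

All the ideals are now extended along the finite map $G(z,y)=(z,f(y))$, and $G_*\Theta=\delta\,(T\times\C^n)$. Let $(z,x)$ be the coordinates of the target and $\n'=(z,x)$ its maximal ideal. Fact \ref{fact} (4) gives
$$\e(\fa_1,\ldots,\fa_n,\fd^{[p]};\Theta)
=\delta\cdot\e\bigl((x_1)+\n'^N,\ldots,(x_n)+\n'^N,\n'^{[p]};T\times\C^n\bigr).$$
Applying Corollary \ref{restrict} successively with $t=x_n,\ldots,x_1$, we see that the right side is at most $\delta\cdot\e(\m^{[p]};T)=\delta\,\nu(T)$.
\end{proof}

We now choose the ideals. Set $\fb_i=I\cap\m^{q_i}\subseteq\cO$, and fix $N$ with $\m^N\subseteq\fb_i$ for all $i$. In $\C\{z,w\}$ we set
\begin{equation}\label{ideals}
\fa_i=\fb_i+(w)\,\n^{q_i-1}\qquad\text{and}\qquad\fc=(z)^N+(w).
\end{equation}
These ideals are primary. Since $f_i\in\fb_i$ and $f_i(z+w)-f_i(z)\in(w)\n^{q_i-1}$, they satisfy the hypotheses of Proposition \ref{upper}.

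\begin{prop}\label{lower}
For the ideals \eqref{ideals} we have
$$\e(\fa_1,\ldots,\fa_n,\fc^{[p]};\Theta)\ge\nu(f_*T)+(q_1\cdots q_n-q_1\cdots q_p)\,\nu(T).$$
\end{prop}

\begin{proof}
The main point is that the last $n-p$ ideals $\fa_j$ can be replaced by products.

\begin{claim}\label{replace}
We have
$$\e(\fa_1,\ldots,\fa_n,\fc^{[p]};\Theta)
=\e(\fa_1,\ldots,\fa_p,\ \fc\,\n^{q_{p+1}-1},\ldots,\fc\,\n^{q_n-1},\ \fc^{[p]};\Theta).$$
\end{claim}

\noindent\emph{Proof of Claim \ref{replace}.}
We set
$$\lambda=\log|z|,\qquad\Lambda=\log|(z,w)|,\qquad b_i=u_{\fb_i}(z),\qquad h_i=\log|w|+(q_i-1)\Lambda.$$
For $i\le p<j$ we have $\m^N\subseteq\fb_j\subseteq\m^{q_j}$ and $\fb_j\m^{q_i-q_j}\subseteq\fb_i$. Hence
\begin{equation}\label{orders}
N\lambda+O(1)\le b_j\le q_j\lambda+O(1)\qquad\text{and}\qquad b_j+(q_i-q_j)\lambda\le b_i+O(1).
\end{equation}
For $j>p$, consider the weights
$$V_j=\rmax(b_j,h_j)\qquad\text{and}\qquad V_j'=\rmax\bigl((N+q_j-1)\lambda,\ h_j\bigr).$$
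Up to $O(1)$, the first is the weight of $\fa_j$ and the second is the weight of $\fc\,\n^{q_j-1}$. The latter is seen by treating the cases $|w|\ge|z|^N$ and $|w|\le|z|^N$ separately.

By \eqref{orders} there is a constant $C_0$ such that $V_j=V_j'=h_j$ at every point other than $0$ which lies outside
$$D_j=\{(z,w)\mid z\ne0,\ h_j\le b_j+C_0\}.$$
On $D_j$ we have
$$\log|w|+(q_j-1)\lambda\le h_j\le q_j\lambda+O(1).$$
Thus $|w|\le C_1|z|$ on $D_j$ for a constant $C_1$. In particular $D_j\cup\{0\}$ is closed, and $\Lambda=\lambda+O(1)$ on $D_j$. For $i\le p$, it follows from \eqref{orders} that
$$h_i=h_j+(q_i-q_j)\Lambda\le b_j+(q_i-q_j)\lambda+O(1)\le b_i+O(1)\qquad\text{on }D_j.$$
We choose a large constant $C$ and use the weight
$$U_i=\rmax(b_i+C,h_i)\qquad(1\le i\le p)$$
for the ideal $\fa_i$. Then $U_i=b_i+C$ in a neighborhood of each $D_j$. So $U_1,\ldots,U_p$ depend only on $z$ there.

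Fix $j>p$ and let $W_1,\ldots,W_{n-1}$ be arbitrary weights. It suffices to prove that
\begin{equation}\label{swap}
[V_j,U_1,\ldots,U_p,W_1,\ldots,W_{n-1}]_\Theta=[V_j',U_1,\ldots,U_p,W_1,\ldots,W_{n-1}]_\Theta,
\end{equation}
because we can then make the replacements one at a time. Take a cut-off $\chi=\chi_1(z)\chi_2(w)$ with $\Supp\chi_1$ so small that $\chi_2=1$ in a neighborhood of
$$\{w\mid |w|\le C_1|z|\text{ for some }z\in\Supp\chi_1\}.$$
Then $\chi=\chi_1(z)$ in a neighborhood of $D_j$. Denote smoothings relative to $\chi$ by a tilde, and set
$$\gamma=\bigwedge_{i=1}^p dd^c\tilde U_i\wedge\bigwedge_{i=1}^{n-1}dd^c\tilde W_i.$$
Since $\Theta\wedge\gamma$ is closed, we have
$$\int\chi\,\Theta\wedge\gamma\wedge dd^c(\tilde V_j-\tilde V_j')=\int(\tilde V_j-\tilde V_j')\,\Theta\wedge\gamma\wedge dd^c\chi.$$

Near $\Supp dd^c\chi$ the smoothings agree with the original weights. Hence the integrand on the right is supported in $D_j\cap\Supp dd^c\chi$. Near this set,
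$$dd^c\chi\wedge dd^cU_1\wedge\cdots\wedge dd^cU_p$$
is a form of bidegree $(p+1,p+1)$ involving only $dz$ and $d\bar z$. The current $\Theta$ has bidegree $(n-p,n-p)$ and also involves only $dz$ and $d\bar z$. Their product therefore vanishes, and the integral is zero. Shrinking the cut-offs, we obtain \eqref{swap} from Fact \ref{fact} (2). This proves Claim \ref{replace}.

\medskip

Write
$$\prod_{j=p+1}^n\bigl(1+(q_j-1)X\bigr)=\sum_{s=0}^{n-p}c_sX^s.$$
Then $c_0=1$, every $c_s$ is nonnegative, and $\sum_{s\ge1}c_s=q_{p+1}\cdots q_n-1$. By Claim \ref{replace} and additivity,
$$\e(\fa_1,\ldots,\fa_n,\fc^{[p]};\Theta)=\sum_{s=0}^{n-p}c_s\,\e(\fa_1,\ldots,\fa_p,\n^{[s]},\fc^{[n-s]};\Theta).$$

For $s=0$ we use the inclusions $\fa_i\subseteq I+(w)$ and $\m^N\subseteq I$. Monotonicity and Lemma \ref{product} give
$$\e(\fa_1,\ldots,\fa_p,\fc^{[n]};\Theta)\ge\e\bigl((I+(w))^{[p]},\fc^{[n]};\Theta\bigr)=\e(I^{[p]};T)=\nu(f_*T).$$
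For $s\ge1$ we use the inclusions $\fa_i\subseteq\n^{q_i}$ and $\fc\subseteq\n$. They give
$$\e(\fa_1,\ldots,\fa_p,\n^{[s]},\fc^{[n-s]};\Theta)\ge q_1\cdots q_p\,\e(\n^{[n+p]};\Theta)=q_1\cdots q_p\,\nu(T),$$
where the last equality is Lemma \ref{product} with $N=1$. Adding these estimates, we get the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Propositions \ref{upper} and \ref{lower} to the ideals \eqref{ideals}.
\end{proof}

We note two consequences. The first allows the target to have any dimension.

\begin{cor}
Let $g:(\C^n,0)\to(\C^r,0)$ be a finite holomorphic map germ, and let $J\subseteq\cO$ be the ideal generated by its components. Then
$$\nu(g_*T)\le\e(J)\,\nu(T)$$
for every positive closed current $T$ of bidimension $(p,p)$ with $p\ge1$.
\end{cor}

\begin{proof}
Let $I=(f_1,\ldots,f_n)$ be a minimal reduction of $J$, so that $f$ has degree $\e(J)$. By monotonicity, $\nu(g_*T)=\e(J^{[p]};T)\le\e(I^{[p]};T)=\nu(f_*T)$. Now use Theorem \ref{main}.
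\end{proof}

The second is global. Here $\nu(T,x)$ denotes the Lelong number at a point $x$, and $\deg_xF$ denotes the local degree of $F$ at $x$.

\begin{cor}
Let $F:X\to Y$ be a proper holomorphic map with finite fibers between connected complex manifolds of the same dimension. Let $T$ be a positive closed current of bidimension $(p,p)$ on $X$, with $p\ge1$. Then, for every $y\in Y$,
$$\nu(F_*T,y)\le\sum_{F(x)=y}\deg_xF\cdot\nu(T,x)\le\deg F\cdot\max_{F(x)=y}\nu(T,x).$$
\end{cor}

\begin{proof}
Near $y$, the current $F_*T$ is the sum of the direct images of the germs of $T$ at the points of $F^{-1}(y)$. Apply Theorem \ref{main} to each summand, and note that the local degrees add up to $\deg F$.
\end{proof}

The degree of $f$ is always at least the product of the orders of its components. The example below shows that Theorem \ref{main} is optimal for all data subject to this condition.

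\begin{ex}\label{sharp}
Let $n\ge2$, $1\le p\le n$, $q_1\ge\cdots\ge q_n\ge1$, and $\delta\ge q_1\cdots q_n$ be integers. Set $N=\delta-q_1\cdots q_n+q_1$,
$$f_1=(z_2+\cdots+z_n)^{q_1}+z_1^N,\qquad f_i=\prod_{a=0}^{q_i-1}(z_i-az_1)\quad(2\le i\le n),$$
and let $Z=\{z_{p+1}=\cdots=z_n=0\}$. Then the following assertions hold.
\begin{itemize}
\item[(1)] $\ord f_i=q_i$ for all $i$, and $f$ is finite of degree $\delta$.
\item[(2)] $\nu([Z])=1$ and $\nu(f_*[Z])=\delta-q_1\cdots q_n+q_1\cdots q_p$.
\end{itemize}
\end{ex}

\begin{proof}
The orders are clear. The equations $f_2=\cdots=f_n=0$ define the reduced union of the $q_2\cdots q_n$ lines
$$t\mapsto(t,a_2t,\ldots,a_nt)\qquad(a_i\in\{0,\ldots,q_i-1\}).$$
The function $f_1$ has order $N$ on the line with all $a_i=0$, and order $q_1$ on each of the others. Hence $f$ has degree $N+q_1(q_2\cdots q_n-1)=\delta$.

The functions $f_{p+1},\ldots,f_n$ vanish on $Z$, so $f$ maps $Z$ into the coordinate subspace $\C^p$. The same count, made in $p$ variables, shows that $Z\to\C^p$ has degree $N+q_1(q_2\cdots q_p-1)$. This number is $\nu(f_*[Z])$, which proves (2).
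\end{proof}

\section{The extremal maps and the Hilbert--Samuel functions}

We first decide when the inequality $\nu(f_*T)\le\delta\,\nu(T)$ can be an equality.

\begin{proof}[Proof of Theorem \ref{thmB}]
After a linear change of coordinates in the target, we may assume that $f_1,\ldots,f_c\in\m^2$ and that $f_{c+1},\ldots,f_n$ have linearly independent differentials at $0$.

$(3)\Rightarrow(2)$ The germ $Z=\{f_{p+1}=\cdots=f_n=0\}$ is smooth of dimension $p$. The map $f$ sends it onto the coordinate subspace $\C^p$ with degree $\dim_\C\cO_Z/I\cO_Z=\dim_\C\cO/I=\delta$.

$(2)\Rightarrow(1)$ Take $T=[Z]$.

$(1)\Rightarrow(3)$ Suppose that $c>p$. We apply Theorem \ref{main} with $q_1=\cdots=q_c=2$ and $q_i=1$ for $i>c$. This gives
$$\nu(f_*T)\le(\delta-2^c+2^p)\,\nu(T)$$
for every $T$. Hence (1) fails, and the last assertion of the theorem is also proved.
\end{proof}

We turn to Theorem \ref{thmC}. The comparison theorem only sees leading coefficients, so we replace it by the semicontinuity of length. Perturbing a complete intersection by linear terms is a familiar device in the study of Hilbert functions under flat extensions; see \cite{H} for that subject. Here we perturb the equations $f_i(z+w)$.

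\begin{prop}\label{translate}
Let $K$ be an infinite field and $A=K[[z_1,\ldots,z_n]]$. Let $Q=(f_1,\ldots,f_n)$ be a parameter ideal of $A$ and $M$ a finitely generated $A$-module. Set $B=A[[w_1,\ldots,w_n]]$ and
$$E=B\big/\bigl(f_1(z+w),\ldots,f_n(z+w)\bigr).$$
Then, for all $k\ge0$,
$$\ell_A(M/Q^{k+1}M)\le\ell_A\bigl(M\otimes_AE/(w)^{k+1}E\bigr)\le\ell_A(A/Q)\,\ell_A(M/\m^{k+1}M).$$
\end{prop}

\begin{proof}
For $\tau\in K$ we set
$$E_\tau=B\big/\bigl(f_i(z+w)+\tau w_i\mid1\le i\le n\bigr),$$
so that $E_0=E$. Since $QE_\tau\subseteq(w)E_\tau$, the ideal $Q^{k+1}$ annihilates $E_\tau/(w)^{k+1}E_\tau$. We may therefore replace $M$ by $M/Q^{k+1}M$ and assume that it has finite length.

Let $X=M\otimes_AB/(w)^{k+1}$, which is a finite-dimensional $K$-vector space. The module
$$X_\tau=M\otimes_AE_\tau/(w)^{k+1}E_\tau$$
is the cokernel of a $K$-linear map $X^n\to X$ whose matrix depends polynomially on $\tau$. Hence $\dim_KX_\tau\le\dim_KX_0$ for all but finitely many $\tau$.

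Write $f(z+w)=f(z)+P(z,w)\,w$, where $P$ is an $n\times n$ matrix over $B$. For all but finitely many $\tau$, the matrix $P+\tau\,\mathrm{Id}$ is invertible over $B$. For such a $\tau$, the elements $z_i$ and $f_i(z+w)+\tau w_i$ form a regular system of parameters of $B$, so the natural map $A\to E_\tau$ is an isomorphism. In $E_\tau$ we have
$$f(z)=-(P+\tau\,\mathrm{Id})\,w,$$
whence $(w)E_\tau=QE_\tau$. Thus $X_\tau\cong M/Q^{k+1}M$, and the first inequality follows.

For the second, set $y=z+w$. Then $B=K[[z,y]]$ and $E=A\otimes_K\bigl(K[[y]]/(f(y))\bigr)$. A composition series of $K[[y]]/(f(y))$ gives a filtration of the $B$-module $E$ with $\ell_A(A/Q)$ factors, each isomorphic to $B/(y)$. We have $B/(y)\cong A$, with $w$ acting as $-z$. Hence
$$X\otimes_BB/(y)\cong M/\m^{k+1}M.$$
Since $X_0=X\otimes_BE$ and the tensor product is right exact, the second inequality follows.
\end{proof}

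\begin{proof}[Proof of Theorem \ref{thmC}]
We may assume that $\dim A>0$. Completion and extension of a coefficient field change none of the numbers in the statement. So we may also assume that $A=K[[z_1,\ldots,z_n]]$ with $K$ infinite. Let $Q$ be a minimal reduction of $I$. It is a parameter ideal with $\ell_A(A/Q)=\e(I)$, and
$$\ell_A(M/I^{k+1}M)\le\ell_A(M/Q^{k+1}M).$$
Proposition \ref{translate} now completes the proof.
\end{proof}

Theorem \ref{thmC} also gives a bound over singular rings.

\begin{cor}
Let $(A,\m)$ be a Noetherian local ring of embedding dimension $n$ containing a field, $I$ an $\m$-primary ideal, and $M$ a finitely generated $A$-module. Then, for all $k\ge0$,
$$\ell_A(M/I^{k+1}M)\le n!\,\ell_A(A/I)\,\ell_A(M/\m^{k+1}M).$$
\end{cor}

\begin{proof}
After completion, $A$ is a quotient of a power series ring $R$ in $n$ variables over a field. Let $J$ be the inverse image of $I$ in $R$. Lech's inequality \cite{L} gives $\e(J)\le n!\,\ell_R(R/J)=n!\,\ell_A(A/I)$. Apply Theorem \ref{thmC} to $J$ and the $R$-module $M$.
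\end{proof}

Our final example shows that the constant in Theorem \ref{thmC} cannot be lowered, and that it cannot be replaced by the colength of $I$.

\begin{ex}
Let $A=K[[z_1,\ldots,z_n]]$ and $M=A$.
\begin{itemize}
\item[(1)] If $I$ is a parameter ideal, then equality holds in Theorem \ref{thmC} for all $k\ge0$.
\item[(2)] If $I=\m^2$ and $n\ge2$, then $\ell_A(A/I^{k+1})>\ell_A(A/I)\,\ell_A(A/\m^{k+1})$ for all $k\gg0$.
\end{itemize}
\end{ex}

\begin{proof}
In case (1), both sides equal $\ell_A(A/I)\binom{k+n}{n}$. In case (2), the ratio $\ell_A(A/I^{k+1})/\ell_A(A/\m^{k+1})$ tends to $2^n$, whereas $\ell_A(A/I)=n+1<2^n$.
\end{proof}

\end{document}
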